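\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for an adhesive obstacle problem]{A short proof of the singular limit by bending for an adhesive obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elastic graph adhering to an obstacle develops corners at its free boundary as the bending stiffness vanishes. Miura proved that the first order $\Gamma$-limit of the energy is a sum over these corners, with weights determined by the adhesion coefficient. We give a short, self-contained proof of this theorem in its original generality. It rests on the observation that, on short intervals, competitors may be allowed to cross the obstacle. This yields an inequality comparing a graph with its chords, which applies directly to any approximating sequence and makes it unnecessary to modify the sequence.
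\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main results}

A filament resting on an uneven substrate is modelled in \cite{PL08} by a graph $u\geq\psi$ over an interval $(a,b)$, with energy
\begin{equation}\label{model}
E_\eps[u]=\eps^2\int\kappa^2\,ds+\int ds-\int_{\{u=\psi\}}(1-\alpha)\,ds.
\end{equation}
The obstacle $\psi$ is smooth, the adhesion coefficient $\alpha$ is continuous with values in $(0,1)$, and $\kappa$ and $s$ are the curvature and arclength of the graph. A minimizer of $E_0$ consists of arcs of the obstacle and straight segments, which meet at the angle $\arccos\alpha$. The following theorem of Miura \cite{Mi16} gives the cost of rounding these corners. Its precise form is Theorem~\ref{main}.

\begin{theorem}[Singular limit]\label{intro}
As $\eps\downarrow0$, the functionals $\eps^{-1}(E_\eps-\inf E_0)$ $\Gamma$-converge in $W^{1,1}$ to the functional that equals
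\[
\sum_{p\in(a,b)\cap\partial\{u>\psi\}}4\bigl(\sqrt2-\sqrt{1+\alpha(p)}\bigr)
\]
on minimizers $u$ of $E_0$, and $\infty$ elsewhere.
\end{theorem}

Our purpose is to simplify the proof. The main difficulty is the lower bound, since a function of bounded energy may touch and leave the obstacle infinitely often. In \cite[\S5.2]{Mi16} the approximating sequence goes through three successive reductions, after which its contact sets have the same pattern as that of the limit (the functions are then called $\delta$-associated with the limit). In \cite[\S5.3 and Appendix]{Mi16} each detached arc is then folded by reflections into a graph, and at the end $\delta$ is sent to zero.

We need none of these steps. We show instead that, for every admissible $u$ and all disjoint short intervals $I_k$ on which $u$ is detached,
\begin{equation}\label{idea}
\sum_k\bigl(\text{length of $u$ over $I_k$}-\text{length of its chord}\bigr)\leq E_0[u]-\inf E_0,
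\end{equation}
whether or not the chords lie above the obstacle. This inequality is used three times.
\begin{enumerate}
\item A minimizer of $E_0$ is straight where it is detached, and has no isolated interior contact point.
\item An approximating sequence touches the obstacle near each corner of the limit, since otherwise a chord would cut that corner.
\item Between the \emph{last} such contact point and a fixed point beyond the corner, the energy controls a Modica--Mortola functional of the tangent angle. This gives the sharp constant, whatever the sequence does elsewhere.
\end{enumerate}
For the upper bound we insert one boundary layer at each corner and attach it with a fixed cutoff function. A comparison of slopes shows that it stays above the obstacle. The whole proof uses only calculus and Fatou's lemma.

\subsection{Related problems}

\subsubsection{Adhesion and obstacles}
The closest work is \cite{Mi16}, and we keep several of its ideas: the comparison of a short detached arc with the obstacle (Lemma~3.7 there), the variation of a contact point (Theorem~3.4), and the use of chords as competitors (Proposition~5.11, applied there after the reductions). Our additions are the use of the first comparison on \emph{both} sides of the obstacle, and the localization at the last contact point. The former is a local version, for curved obstacles, of the truncation that makes minimizers of the Alt--Caffarelli functional nonnegative \cite{AC81}. Discretizations of \eqref{model} are studied in \cite{Ke}, and curves that need not be graphs in \cite{Mi17}.

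\subsubsection{Singular perturbations}
Lemma~\ref{MM} is the classical estimate of Modica and Mortola \cite{MM77}. Writing bending plus length as a phase transition energy for the tangent angle is taken from Miura's later work on clamped elasticae \cite{Mi20}; see also \cite{BM02,BLNS} for related limits without an obstacle. In the upper bound we add a small constant to the potential so that the layer has finite width, a device of Modica \cite{Mo87}.

\subsection{Organization}
Notation is fixed in \S\ref{sec2}. In \S\ref{sec3} we prove \eqref{idea} and describe the minimizers of $E_0$. The main theorem is stated in \S\ref{sec4}, and its two halves are proved in \S\ref{sec5} and \S\ref{sec6}.

\section{Energy and function spaces}\label{sec2}

Fix a smooth $\psi:[a,b]\to\mathbb R$, a continuous $\alpha:[a,b]\to(0,1)$, a possibly empty set $\Sigma\subset\{a,b\}$, and boundary values $g\geq\psi$ on $\Sigma$. Sobolev functions are identified with their continuous representatives on $[a,b]$. Thus $W^{1,1}$-convergence implies uniform convergence, and $W^{2,1}$-functions are $C^1$. The admissible class, with the $W^{1,1}$-metric, and the free boundary of $u\in X$ are
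\[
X:=\{u\in W^{1,1}(a,b)\mid u\geq\psi,\ u=g\text{ on }\Sigma\},\qquad
P_u:=(a,b)\cap\partial\{u>\psi\}.
\]

For \emph{any} $v\in W^{1,1}(a,b)$, admissible or not, put $\theta_v:=\arctan v'$ and $ds_v:=\sqrt{1+v'^2}\,dx$. For an open interval $I\subset(a,b)$ let
\[
L[v;I]:=\int_I ds_v,\qquad
E_0[v;I]:=L[v;I]-\int_{I\cap\{v=\psi\}}(1-\alpha)\,ds_\psi .
\]
We omit $I$ when $I=(a,b)$, and set $m:=\inf_XE_0$. Since $v'=\psi'$ a.e.\ on $\{v=\psi\}$, this agrees on $X$ with \eqref{model} for $\eps=0$.

The \emph{chord} of $v$ over $I=(x_0,x_1)$ is the segment from $(x_0,v(x_0))$ to $(x_1,v(x_1))$. Let $c[v;I]$ be its length and $\varphi\in(-\pi/2,\pi/2)$ its inclination. From $\cos\theta_v\,ds_v=dx$ and $\sin\theta_v\,ds_v=v'\,dx$ we get
\begin{equation}\label{proj}
c[v;I]=(x_1-x_0)\cos\varphi+(v(x_1)-v(x_0))\sin\varphi=\int_I\cos(\theta_v-\varphi)\,ds_v .
\end{equation}
Hence the \emph{length excess}
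\[
D[v;I]:=L[v;I]-c[v;I]=\int_I\bigl(1-\cos(\theta_v-\varphi)\bigr)\,ds_v
\]
is nonnegative, and vanishes only if $v$ is affine on $I$. For fixed $I$, both $L$ and $D$ are continuous on $W^{1,1}$.

If $v$ is $W^{2,1}$ on $I$, its curvature $\kappa_v=v''/(1+v'^2)^{3/2}$ satisfies $\kappa_v=\theta_v'\cos\theta_v$, that is, $\kappa_v\,ds_v=\theta_v'\,dx$. We then write
\begin{equation}\label{J}
J_\eps[v;I]:=\eps\int_I\kappa_v^2\,ds_v+\frac{D[v;I]}\eps
=\int_I\Bigl(\eps\kappa_v^2+\frac{1-\cos(\theta_v-\varphi)}\eps\Bigr)ds_v .
\end{equation}

\section{Minimizers of $E_0$}\label{sec3}

\subsection{Lower semicontinuity}

\begin{proposition}\label{lsc}
If $u_j\to u$ in $X$, then $E_0[u]\leq\liminf_jE_0[u_j]$.
\end{proposition}

\begin{proof}
The lengths converge, and $\limsup_j\chi_{\{u_j=\psi\}}\leq\chi_{\{u=\psi\}}$ pointwise. Apply the reverse Fatou lemma to the adhesion term.
\end{proof}

\subsection{Chords and the shape of minimizers}

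The following description is that of \cite[Theorem~3.4]{Mi16}. We reprove it with the same lemmas that will give the lower bound.

\begin{theorem}\label{shape}
Let $\bar u\in X$ and $E_0[\bar u]=m$. Then $P_{\bar u}$ is finite, and on each component of $(a,b)\setminus P_{\bar u}$ either $\bar u=\psi$, or $\bar u$ is affine and $\bar u>\psi$. For each $p\in P_{\bar u}$, after the reflection $x\mapsto-x$ if necessary, there is an angle $\varphi$ such that for all small $r>0$
\begin{equation}\label{corner}
\begin{gathered}
\bar u=\psi\ \text{ on }[p-r,p],\qquad \bar u>\psi\ \text{ and }\ \theta_{\bar u}=\varphi\ \text{ on }(p,p+r],\\
\varphi-\theta_\psi(p)=\beta_p:=\arccos\alpha(p)\in(0,\pi/2).
\end{gathered}
\end{equation}
\end{theorem}

By uniform continuity we can fix $\delta>0$ such that
\begin{equation}\label{delta}
\cos(\theta_\psi(x)-\theta_\psi(y))>\max\alpha\qquad\text{whenever }|x-y|\leq\delta.
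\end{equation}
An open subinterval of $(a,b)$ is called \emph{short} if its length is at most $\delta$.

\begin{lemma}\label{short}
Let $v\in W^{1,1}(a,b)$.
\begin{enumerate}
\item If $I$ is short, $v=\psi$ on $\partial I$, and $v\neq\psi$ at every point of $I$, then $E_0[\psi;I]<E_0[v;I]$.
\item If $v$ agrees with some $u\in X$ outside finitely many disjoint short intervals, then $E_0[v]\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $v$ and $\psi$ have the same chord over $I$. By the mean value theorem its inclination is $\theta_\psi(y)$ for some $y\in I$. By \eqref{delta} and \eqref{proj},
\[
E_0[\psi;I]=\int_I\alpha\,ds_\psi<\int_I\cos(\theta_\psi-\theta_\psi(y))\,ds_\psi=c[v;I]\leq L[v;I]=E_0[v;I].
\]

(2) We have $v=u$ at $a$ and $b$, so $\max\{v,\psi\}\in X$. Every component of $\{v<\psi\}$ lies in one of the short intervals, and $v=\psi$ at its endpoints. Summing (1) over these components gives $m\leq E_0[\max\{v,\psi\}]\leq E_0[v]$.
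\end{proof}

\begin{lemma}[Chord inequality]\label{chord}
Let $u\in X$, and let $I_1,\dots,I_n$ be disjoint short intervals on which $u>\psi$ a.e. Then
\[
\sum_{k=1}^nD[u;I_k]\leq E_0[u]-m .
\]
\end{lemma}

\begin{proof}
Let $v$ be obtained from $u$ by replacing its graph over each $I_k$ by the chord. Then $E_0[v;I_k]\leq c[u;I_k]$ and $E_0[u;I_k]=L[u;I_k]$. So Lemma~\ref{short}(2) gives $m\leq E_0[v]\leq E_0[u]-\sum_kD[u;I_k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
A component of $\{\bar u>\psi\}$ with both endpoints in $(a,b)$ is not short: otherwise, by Lemma~\ref{short}(1), replacing $\bar u$ by $\psi$ on it would lower the energy. Hence there are finitely many components, and $P_{\bar u}$ is finite. By Lemma~\ref{chord}, applied to short subintervals,
\begin{equation}\label{affine}
\text{$\bar u$ is affine on every interval on which $\bar u>\psi$ a.e.}
\end{equation}
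This proves the first assertion.

Let $p\in P_{\bar u}$. After a reflection, there is $q\in(p,b)$ with $q-p<\delta$ such that $\bar u>\psi$ on $(p,q]$. Let $\varphi$ be the inclination of $\bar u$ there, and let $\beta:=\varphi-\theta_\psi(p)\in[0,\pi)$. For $t$ near $p$, the function
\[
h(t):=\int_p^t\alpha\,ds_\psi+\sqrt{(q-t)^2+(\bar u(q)-\psi(t))^2}
\]
is $C^1$, and
\[
h'(p)=\alpha(p)\sqrt{1+\psi'(p)^2}-\cos\varphi-\psi'(p)\sin\varphi
=(\alpha(p)-\cos\beta)\sqrt{1+\psi'(p)^2}.
\]
For $t>p$, define $v_t$ by changing $\bar u$ on $(p,q)$ so that the graph follows $\psi$ up to $t$ and then runs straight to $(q,\bar u(q))$. By Lemma~\ref{short}(2),
\begin{equation}\label{var}
0\leq E_0[v_t]-E_0[\bar u]\leq h(t)-h(p).
\end{equation}
Thus $h'(p)\geq0$. This gives $\cos\beta\leq\alpha(p)<1$, so $\beta>0$.

If $\bar u>\psi$ also held just to the left of $p$, then $\bar u$ would be affine near $p$ by \eqref{affine}. As $\bar u-\psi$ has a minimum at $p$, this would force $\beta=0$. Hence $\bar u=\psi$ just to the left of $p$. Now \eqref{var} also holds for $t<p$ near $p$, with $v_t$ obtained by replacing $\bar u$ over $(t,q)$ by its chord. Therefore $h'(p)=0$, which means $\cos\beta=\alpha(p)$.
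\end{proof}

\section{$\Gamma$-convergence}\label{sec4}

Define $F_\eps,F:X\to[0,\infty]$ by
\begin{align*}
F_\eps[u]&:=\begin{cases}
\displaystyle\eps\int_a^b\kappa_u^2\,ds_u+\frac{E_0[u]-m}\eps&\text{if }u\in W^{2,1}(a,b),\\
\infty&\text{otherwise},
\end{cases}\\
F[u]&:=\begin{cases}
\displaystyle\sum_{p\in P_u}4\bigl(\sqrt2-\sqrt{1+\alpha(p)}\bigr)&\text{if }E_0[u]=m,\\
\infty&\text{otherwise}.
\end{cases}
\end{align*}

\begin{definition}
The family $F_\eps$ \emph{$\Gamma$-converges} to $F$ on $X$ if, for every $u\in X$:
\begin{enumerate}
\item (lim-inf condition) $\liminf_{\eps\to0}F_\eps[u_\eps]\geq F[u]$ whenever $u_\eps\to u$ in $X$;
\item (lim-sup condition) $\limsup_{\eps\to0}F_\eps[u_\eps]\leq F[u]$ for some $u_\eps\to u$ in $X$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.2]{Mi16}}]\label{main}
$F_\eps$ $\Gamma$-converges to $F$ on $X$ as $\eps\downarrow0$.
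\end{theorem}

Both halves of the proof use the odd $C^1$ function
\[
G(\beta):=2\int_0^\beta\sqrt{1-\cos t}\,dt .
\]
For $0\leq\beta\leq\pi$ it equals $4\sqrt2\,(1-\cos(\beta/2))=4(\sqrt2-\sqrt{1+\cos\beta})$. Thus, for a minimizer $\bar u$ of $E_0$,
\begin{equation}\label{FG}
F[\bar u]=\sum_{p\in P_{\bar u}}G(\beta_p).
\end{equation}

Given such a $\bar u$, we fix $r>0$ so small that the intervals $(p-r,p+r)$, $p\in P_{\bar u}$, are short and disjoint, have closures in $(a,b)$, and satisfy \eqref{corner}. Since $\beta_p>0$, we may also require $\theta_\psi<\varphi$ on $[p,p+r]$. We describe each local argument in the orientation of \eqref{corner}, the other case being its mirror image, and we write $q:=p+r$.

\section{Lim-inf condition}\label{sec5}

\subsection{The last contact point}

\begin{lemma}\label{last}
Let $u_j\to\bar u$ in $X$ with $E_0[u_j]\to E_0[\bar u]=m$, and let $p\in P_{\bar u}$. Then
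\[
p_j:=\max\{x\in[p-r,q]\mid u_j(x)=\psi(x)\}
\]
exists for large $j$, and $p_j\to p$.
\end{lemma}

\begin{proof}
Fix $0<\rho<r$ and put $I:=(p-\rho,p+\rho)$. Suppose that $u_j>\psi$ on $I$ for infinitely many $j$. Along these $j$, Lemma~\ref{chord} gives $D[u_j;I]\leq E_0[u_j]-m\to0$. Then $D[\bar u;I]=0$, which is impossible because $\bar u$ has a corner at $p$. So $u_j$ touches $\psi$ in $I$ for all large $j$. On the other hand, $u_j>\psi$ on $[p+\rho,q]$ for large $j$, by uniform convergence. Hence $|p_j-p|<\rho$ for large $j$.
\end{proof}

\subsection{Lower estimate on one interval}

\begin{lemma}\label{MM}
Let $I=(x_0,x_1)$ and $v\in W^{2,1}(I)$, and let $\varphi$ be the inclination of the chord of $v$ over $I$. Then $J_\eps[v;I]\geq|G(\varphi-\theta_v(x_0))|$.
\end{lemma}

\begin{proof}
By the mean value theorem, $\theta_v(y)=\varphi$ for some $y\in I$. Applying $\eps A^2+\eps^{-1}B^2\geq2|AB|$ in \eqref{J}, we obtain
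\[
J_\eps[v;I]\geq\int_{x_0}^y2\sqrt{1-\cos(\varphi-\theta_v)}\,|\theta_v'|\,dx
=\int_{x_0}^y\bigl|(G(\varphi-\theta_v))'\bigr|\,dx\geq|G(\varphi-\theta_v(x_0))|.\qedhere
\]
\end{proof}

\subsection{Proof of the lim-inf condition}

\begin{proof}
Let $u_\eps\to\bar u$ in $X$. We may assume that $\liminf_{\eps\to0}F_\eps[u_\eps]$ is finite. Choose $\eps_j\to0$ realizing it, with $F_{\eps_j}[u_j]$ bounded, where $u_j:=u_{\eps_j}$. Then $u_j\in W^{2,1}(a,b)$ and $E_0[u_j]\to m$. By Proposition~\ref{lsc}, $\bar u$ is a minimizer of $E_0$.

For $p\in P_{\bar u}$ and large $j$, let $I_j^p:=(p_j,q)$ with $p_j$ as in Lemma~\ref{last}. For fixed $j$ these intervals are short and disjoint, and $u_j>\psi$ on them. So Lemma~\ref{chord} gives
\begin{equation}\label{split}
F_{\eps_j}[u_j]\geq\sum_{p\in P_{\bar u}}J_{\eps_j}[u_j;I_j^p].
\end{equation}
The $C^1$ function $u_j-\psi$ has an interior minimum at $p_j$, so $\theta_{u_j}(p_j)=\theta_\psi(p_j)$. Since $p_j\to p$ and $u_j\to\bar u$ uniformly, the inclination $\varphi_j$ of the chord of $u_j$ over $I_j^p$ tends to $\varphi$. By Lemma~\ref{MM},
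\[
J_{\eps_j}[u_j;I_j^p]\geq|G(\varphi_j-\theta_\psi(p_j))|\longrightarrow G(\beta_p).
\]
With \eqref{split} and \eqref{FG}, this gives $\lim_jF_{\eps_j}[u_j]\geq F[\bar u]$.
\end{proof}

\section{Lim-sup condition}\label{sec6}

\begin{proof}
If $F[u]=\infty$, take $u_\eps=u$. Otherwise $u=\bar u$ is a minimizer of $E_0$, and we change it only on the intervals $I^p:=(p,q)$, $p\in P_{\bar u}$. Throughout, $\eps$ is small.

\emph{Construction.} Fix $p$, and for $\theta\in[\theta_\psi(p),\varphi]$ let
\[
k(\theta):=\frac1\eps\sqrt{\sqrt\eps+1-\cos(\varphi-\theta)}\ \geq\ \eps^{-3/4}.
\]
Solve $\vartheta'\cos\vartheta=k(\vartheta)$ with $\vartheta(p)=\theta_\psi(p)$. Since $\vartheta'\geq\eps^{-3/4}$, the solution reaches the value $\varphi$ at a point $p_\eps\leq p+\beta_p\eps^{3/4}<q$. Continue it by $\vartheta:=\varphi$ on $[p_\eps,q]$, and put
\[
v_\eps(x):=\psi(p)+\int_p^x\tan\vartheta(y)\,dy,\qquad v_\eps\in W^{2,\infty}(p,q).
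\]
We have $\vartheta\geq\theta_\psi$ on $[p,p_\eps]$, because $\vartheta'\geq\eps^{-3/4}\geq\max|\theta_\psi'|$ there. The same inequality holds on $[p_\eps,q]$ by the choice of $r$. Hence $v_\eps\geq\psi$.

The difference $v_\eps'-\bar u'$ is bounded independently of $\eps$ and vanishes on $[p_\eps,q]$. Therefore $v_\eps\to\bar u$ in $W^{1,1}(p,q)$, and on $[p_\eps,q]$ the function $v_\eps-\bar u$ is a constant $d_\eps=O(\eps^{3/4})$.

Fix a smooth $\zeta:[p,q]\to[0,1]$, independent of $\eps$, equal to $1$ near $p$ and to $0$ near $q$. Define
\[
u_\eps:=\zeta v_\eps+(1-\zeta)\bar u\quad\text{on }I^p .
\]
Do this for every $p$, and set $u_\eps:=\bar u$ elsewhere. On $I^p$ the function $u_\eps$ is a convex combination of functions above $\psi$. It matches $\psi$ to first order at $p$, and equals $\bar u$ near $q$. By Theorem~\ref{shape} it follows that $u_\eps\in X\cap W^{2,\infty}(a,b)$. Moreover $u_\eps\to\bar u$ in $X$.

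\emph{Energy.} Over $I^p$, the chord of $u_\eps$ is the graph of $\bar u$, so
\[
E_0[u_\eps;I^p]-E_0[\bar u;I^p]\leq L[u_\eps;I^p]-c[u_\eps;I^p]=D[u_\eps;I^p].
\]
Outside these intervals, $u_\eps=\bar u$ is piecewise affine or equal to $\psi$. Consequently
\begin{equation}\label{upper}
F_\eps[u_\eps]\leq\sum_{p\in P_{\bar u}}J_\eps[u_\eps;I^p]+\eps\int_a^b\kappa_\psi^2\,ds_\psi .
\end{equation}
We split the integral \eqref{J} for $J_\eps[u_\eps;I^p]$ at $p_\eps$. On $(p,p_\eps)$ we have $u_\eps=v_\eps$, whose curvature is $k(\vartheta)$. The integrand is at most $2\eps k(\vartheta)^2$ and $k(\vartheta)\,ds=d\vartheta$, so this part is at most
\[
2\int_{\theta_\psi(p)}^{\varphi}\eps k(\theta)\,d\theta
=2\int_0^{\beta_p}\sqrt{\sqrt\eps+1-\cos t}\,dt\longrightarrow G(\beta_p).
\]
On $(p_\eps,q)$ we have $u_\eps=\bar u+d_\eps\zeta$ with $\bar u$ affine. There $u_\eps'$ is bounded, and $\kappa_{u_\eps}$ and $\theta_{u_\eps}-\varphi$ are $O(|d_\eps|)$. This part is therefore $O(d_\eps^2/\eps)=O(\eps^{1/2})$. Now \eqref{upper} and \eqref{FG} give $\limsup_{\eps\to0}F_\eps[u_\eps]\leq F[\bar u]$, and Theorem~\ref{main} is proved.
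\end{proof}

\begin{remark}
Only $\psi\in C^2([a,b])$ was used. Also, Proposition~\ref{lsc} and Lemma~\ref{last} need only lower semicontinuity of the length on fixed intervals, which holds under uniform convergence. So Theorem~\ref{main} remains true when $X$ carries the uniform metric.
\end{remark}

\end{document}
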